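\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\Isom}{\mathit{Isom}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}

\begin{document}

\title{\textbf{A short proof of an inequality for two isometries of a Gromov hyperbolic space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oreg\'on-Reyes' inequality, which bounds the displacement of a product $fg$ of isometries of a Gromov hyperbolic space using the stable lengths of $f$, $g$ and $fg$. The inequality is read off from one chain of Gromov products, which runs through these three isometries and their inverses. The space need not be proper or geodesic, and there is no loss in the constants.
\end{abstract}

{\small
\paragraph{Mathematics Subject Classification (2020).} 53C23, 20F65.
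\paragraph{Keywords.} Gromov hyperbolic space, Gromov product, stable length.
\par}

\section{Introduction}

Let $X$ be a metric space, in which the distance from $x$ to $y$ is written $|x-y|$, and let $\delta\geq 0$. Our only assumption on $X$ is that it is $\delta$-\emph{hyperbolic} \cite{gromov}, meaning that any $x,y,s,t\in X$ satisfy the \emph{four point condition}
\begin{equation}\label{fpc}
|x-y|+|s-t|\leq\max(|x-s|+|y-t|,\ |x-t|+|y-s|)+2\delta. \tag{f.p.c.}
\end{equation}

We write $\Isom(X)$ for the isometry group of $X$. The \emph{stable length} of $f\in\Isom(X)$ is the non-negative number
\[
d^{\infty}(f)=\lim_{n\to\infty}\frac{|f^{n}x-x|}{n}.
\]
The limit exists by subadditivity, and it is the same for all $x\in X$.

Oreg\'on-Reyes \cite{or} proved two inequalities for the stable length, modeled on Bochi's inequalities for the spectral radius \cite{bochi}. The first one concerns a single isometry:

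\begin{teo}[{\cite[Thm.~1.1]{or}}]\label{one}
Any $f\in\Isom(X)$ and $x\in X$ satisfy
\[
|f^{2}x-x|\leq|fx-x|+d^{\infty}(f)+2\delta.
\]
\end{teo}

The second one is the main theorem of that paper \cite[Thm.~1.2]{or}. Our purpose is to give it a simpler proof, which yields the following form:

\begin{teo}\label{two}
Any $f,g\in\Isom(X)$ and $x\in X$ satisfy
\begin{equation}\label{main}
|fgx-x|\leq\max\left\{
\begin{array}{l}
|fx-x|+d^{\infty}(g)+6\delta,\\[3pt]
|gx-x|+d^{\infty}(f)+6\delta,\\[3pt]
\frac12\bigl(|fx-x|+|gx-x|+d^{\infty}(fg)\bigr)+4\delta
\end{array}\right\}.
\end{equation}
\end{teo}

The statement in \cite{or} has $6\delta$ in the third entry as well, and the proof there gives $5\delta$ for that entry. That proof splits into two cases according to the size of $|fx-gx|$. In the harder case it compares $|fgx-x|$ successively with $|fx-gx|$, $|gfx-x|$ and $|fgfx-x|$. It applies \eqref{fpc} six times, and each time one branch of the maximum has to be ruled out.

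We use instead the fact that, up to a multiple of $\delta$, the Gromov product of the ends of a short chain of points is at least the smallest Gromov product of two consecutive points. The proof consists in choosing the chain
\[
f^{-1}x,\quad fx,\quad fgx,\quad (fg)^{-1}x,\quad g^{-1}x,\quad gx.
\]
Three of its five links join an isometry to its inverse, and Theorem \ref{one} estimates these. The other two links and the pair of ends give the Gromov products at the three corners of the triangle $x,fx,fgx$, which are known exactly. No branch has to be ruled out, because each of the five links gives \eqref{main}.

\paragraph{Earlier work.}
Iterating the hyperbolicity inequality along a chain is a standard device, which goes back to Gromov's approximation by trees \cite{gromov}. The closest argument to ours that we know is due to Delzant, Guichard, Labourie and Mozes \cite[Sec.~4.2]{dglm}. In order to show that certain products in a hyperbolic group are almost cyclically reduced, they compare, under a ping-pong hypothesis, the Gromov products corresponding to our first four links. For geodesic spaces, Breuillard and Fujiwara \cite[Thm.~1.4]{bf} proved a related inequality for the joint minimal displacement, with an unspecified absolute constant. They adapt an argument for trees and use a Helly-type theorem.

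\paragraph{Sets of isometries.}
We recall the principal application of Theorem \ref{two}, an analogue of the Berger-Wang theorem for matrices. For a non-empty set $\Sigma\subset\Isom(X)$, let $\Sigma^n$ be the set of products of $n$ elements of $\Sigma$, and put $|\Sigma|_x=\sup_{f\in\Sigma}|fx-x|$ and $d^{\infty}(\Sigma)=\sup_{f\in\Sigma}d^{\infty}(f)$. When $|\Sigma|_x$ is finite, the \emph{joint stable length} $\mathfrak{D}(\Sigma)=\lim_n|\Sigma^n|_x/n$ exists by subadditivity.

\begin{coro}[{\cite[Cor.~1.3 \& Thm.~1.4]{or}}]\label{sets}
If $|\Sigma|_x<\infty$, then $|\Sigma^2|_x\leq|\Sigma|_x+\frac12 d^{\infty}(\Sigma^2)+6\delta$, and
\[
\mathfrak{D}(\Sigma)=\limsup_{n\to\infty}\frac{d^{\infty}(\Sigma^{n})}{n}=\lim_{n\to\infty}\frac{d^{\infty}(\Sigma^{2n})}{2n}.
\]
\end{coro}

\paragraph{Organization of the paper.}
Section \ref{proofs} proves both theorems from \eqref{fpc} alone. Section \ref{bw} deduces Corollary \ref{sets}, and Section \ref{questions} asks for the optimal constant.

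\section{Proof of Theorems \ref{one} and \ref{two}}\label{proofs}

For the first theorem we take the same four points as in \cite{or}, where the argument is credited to \cite[Chpt.~9, Lem.~2.2]{cdp}. A suitable choice of the exponent replaces the induction used there.

\begin{proof}[Proof of Theorem \ref{one}]
Put $a_n=|f^nx-x|$ and fix $\lambda>d^{\infty}(f)$. Since $\lim a_n/n<\lambda$, there is a least $n\geq1$ with $a_{n+1}\leq a_n+\lambda$. Then $a_{n-1}\leq a_n$, by minimality if $n>1$ and because $a_0=0$ if $n=1$. So \eqref{fpc} for $x,f^2x,fx,f^{n+1}x$ gives
\[
a_2+a_n\leq a_1+\max(a_{n-1},a_{n+1})+2\delta\leq a_1+a_n+\lambda+2\delta.
\]
Cancel $a_n$ and let $\lambda$ decrease to $d^{\infty}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
For $u,v\in\Isom(X)$ write
\[
|u|=|ux-x|=|u^{-1}|,\qquad \langle u,v\rangle=|u|+|v|-|u^{-1}v|=\langle v,u\rangle,
\]
so that $\langle u,v\rangle$ is twice the Gromov product of $ux$ and $vx$ at $x$. In this notation, \eqref{fpc} for $ux,wx,vx,x$ and Theorem \ref{one} read, respectively,
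\begin{align}
\langle u,w\rangle&\geq\min\bigl(\langle u,v\rangle,\langle v,w\rangle\bigr)-2\delta,\label{insert}\\
\langle u,u^{-1}\rangle&\geq|u|-d^{\infty}(u)-2\delta.\label{inverse}
\end{align}

Let $h=fg$. Starting from the pair $f^{-1},g$, use \eqref{insert} to insert first $h$, then $f$ and $g^{-1}$ on either side of $h$, and finally $h^{-1}$ between $h$ and $g^{-1}$. The result is
\[
\langle f^{-1},g\rangle\geq\min\bigl(\langle f^{-1},f\rangle,\ \langle f,h\rangle,\ \langle h,h^{-1}\rangle-2\delta,\ \langle h^{-1},g^{-1}\rangle-2\delta,\ \langle g^{-1},g\rangle\bigr)-4\delta.
\]
The left side equals $|f|+|g|-|h|$. On the right, bound the first, third and fifth terms by \eqref{inverse}, and evaluate the other two using $f^{-1}h=g$ and $hg^{-1}=f$. Keeping the five terms in order, we get
\[
|f|+|g|-|h|\geq\min\left\{
\begin{array}{l}
|f|-d^{\infty}(f)-6\delta,\\[2pt]
|f|+|h|-|g|-4\delta,\\[2pt]
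|h|-d^{\infty}(h)-8\delta,\\[2pt]
|h|+|g|-|f|-6\delta,\\[2pt]
|g|-d^{\infty}(g)-6\delta
\end{array}\right\}.
\]
Solving each row for $|h|$ turns this into
\[
|h|\leq\max\left\{
\begin{array}{l}
|g|+d^{\infty}(f)+6\delta,\\[2pt]
|g|+2\delta,\\[2pt]
\frac12\bigl(|f|+|g|+d^{\infty}(h)\bigr)+4\delta,\\[2pt]
|f|+3\delta,\\[2pt]
|f|+d^{\infty}(g)+6\delta
\end{array}\right\}.
\]
The second row is at most the first and the fourth is at most the fifth, so this is \eqref{main}.
\end{proof}

\section{Berger-Wang for sets of isometries}\label{bw}

The following deduction is the one in \cite{or}, which in turn follows \cite{bochi}. We include it for completeness.

\begin{proof}[Proof of Corollary \ref{sets}]
Every $f\in\Sigma$ has $d^{\infty}(f)=\frac12d^{\infty}(f^2)\leq\frac12d^{\infty}(\Sigma^2)$. Hence for $f,g\in\Sigma$ each entry of the maximum in \eqref{main} is at most $|\Sigma|_x+\frac12d^{\infty}(\Sigma^2)+6\delta$, which proves the first assertion. Apply it to $\Sigma^n$, divide by $n$ and let $n\to\infty$. This gives the first inequality in
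\[
\mathfrak{D}(\Sigma)\leq\liminf_{n\to\infty}\frac{d^{\infty}(\Sigma^{2n})}{2n}\leq\limsup_{n\to\infty}\frac{d^{\infty}(\Sigma^{n})}{n}\leq\mathfrak{D}(\Sigma),
\]
and the last one holds because $d^{\infty}(\Sigma^n)\leq|\Sigma^n|_x$.
\end{proof}

\section{Questions}\label{questions}

What is the least $C$ such that \eqref{main} always holds with $C\delta$ in all three entries? The hyperbolic plane, which satisfies \eqref{fpc} with $\delta=\log2$ \cite[Cor.~5.4]{ns}, shows that $C\geq4$. Indeed, for $t>0$ let $f$ and $g$ be the M\"obius transformations of the upper half-plane with matrices
\[
A=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}-1&t\\-4/t&3\end{pmatrix},\qquad\text{so that}\qquad
AB=\begin{pmatrix}-5&4t\\-4/t&3\end{pmatrix}.
\]
These three matrices have determinant $1$ and trace $\pm2$, so $f$, $g$ and $fg$ have stable length zero. A matrix $M\in\mathrm{SL}_2(\mathbb{R})$ moves $x=i$ by $2\log\|M\|_2$, where $\|\cdot\|_2$ is the Euclidean operator norm. Therefore, as $t\to\infty$,
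\[
|fgx-x|-\max(|fx-x|,|gx-x|)\longrightarrow2\log4=4\delta.
\]
We do not know whether $C=4$ works in every $\delta$-hyperbolic space.

\end{document}
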